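# Morphology selection and arrest of coarsening in liquid two-layer films

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider an isothermal film of two immiscible liquids on a solid substrate in the long-wave approximation. Simulations have shown that such a film passes through periodic zigzag and varicose states and may change its mode type while it coarsens. Here we determine analytically, at arbitrary amplitude, which morphologies can persist. The curvature of the interaction energy of the upper layer selects the mode type. Every mirror-symmetric state is unstable to period doubling, and the stability of all other states is decided by one scalar eigenvalue. For three of the four classes of materials in the standard model, it follows that no periodic state is stable. In general, however, coarsening can stop. We construct a new, helical morphology in which the two interfaces are shifted by one sixth of a period. It is linearly stable against disturbances of all wavelengths and directions. In one dimension it is protected by an energy barrier that does not depend on the system size. It exists for any interfacial tensions, viscosities and slip length, and for an open set of van der Waals and polar interactions.

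## I. Introduction

Molecular forces can destabilize an ultrathin liquid film and break it into an array of drops or holes [1]. For a single layer on a homogeneous substrate such an array is only a transient. Laugesen and Pugh proved that every positive periodic stationary state is unstable to volume-preserving disturbances of longer period [2]. Pogan, Scheel and Zumbrun obtained related results for Cahn–Hilliard and other gradient-like systems [3].

A film of two layers has two free interfaces, whose deflections may be in phase (zigzag) or in anti-phase (varicose). Coupled evolution equations were given in Refs. [4–7]. Pototsky, Bestehorn, Merkt and Thiele [5] combined simulations with numerical continuation and found that the mode type can change in the nonlinear stage. This happens either by a switch between stationary branches or by coarsening along one branch. They later observed both processes on two-dimensional substrates [8].

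Subsequent work established the existence and limiting shape of liquid lenses [9] and constructed eleven types of composite solutions, whose stability was tested numerically [10]. Diekmann and Thiele gave each of the three pairs of interfaces its own short-range interaction and simulated the coarsening of compound drops [11]. To our knowledge, none of these works provides a finite-amplitude criterion for the mode type, or decides whether a periodic two-layer pattern must coarsen.

In conserved systems, arrested coarsening is usually attributed to nonvariational coupling [12] or chemical activity [13]. It is also classical that a complex field in a rotationally symmetric potential has stable winding states [14]. We borrow the winding mechanism, but a two-layer film has no such symmetry. Its interaction energy is a sum of three functions of one variable each, and its gradient energy is fixed by the interfacial tensions.

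In the present paper we derive a selection rule for the mode type and a necessary and sufficient criterion for stability against coarsening. Our main result is that a passive two-layer film can satisfy this criterion. The single-layer theorem therefore fails for two layers, and the zigzag and varicose morphologies of Ref. [5] are joined by one that does not coarsen.

Section II introduces the model. Section III treats the linear stability of periodic states and applies the results to the materials of Ref. [5]. Section IV establishes nonlinear stability and constructs the helical states, first exactly and then for van der Waals and polar forces. Section V concludes, and the Appendix contains a continuation argument.

## II. Evolution equations and stationary states

### A. General case

Let $h_1$ and $h_2$ be the heights of the liquid-liquid and liquid-gas interfaces. They evolve according to [5]

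$$
\partial_t h_i=\sum_{j=1}^2\nabla\cdot\Big(Q_{ij}\nabla\frac{\delta F}{\delta h_j}\Big),\qquad
F=\int\Big[\frac{\sigma_1}{2}|\nabla h_1|^2+\frac{\sigma_2}{2}|\nabla h_2|^2+f(h_1,h_2)\Big].
\tag{1}
$$

The viscosities and the slip length enter only the mobility matrix $\mathbf Q(h_1,h_2)$. We use only that $\mathbf Q$ is smooth, symmetric and positive definite for $0<h_1<h_2$. On a periodic domain the mean heights $d_1,d_2$ are then conserved and $F$ does not increase. We take $f$ to be real-analytic and write $\Sigma=\sigma_1+\sigma_2$.

Throughout, a *state* is a non-constant stationary solution $\mathbf h(x)=(h_1,h_2)$ of period $L$. It satisfies

$$
\sigma_i h_i''=\frac{\partial f}{\partial h_i}-c_i
\tag{2}
$$

with constant pressures $c_i$, and it is analytic in $x$. If $\mathbf h'(x_0)=0$, uniqueness for Eq. (2) shows that $\mathbf h$ is even about $x_0$. We call such a state *mirror-symmetric*. All other states are *chiral*.

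We measure the mode type locally, by the slopes. A maximal interval with $h_1'h_2'>0$ is a *zigzag stretch*, and one with $h_1'h_2'<0$ is a *varicose stretch*. For linear modes this agrees with the definition of Ref. [5].

### B. The interaction energy

The three pairs of interfaces contribute additively,

$$
f=f_1(h_1)+f_2(h_2-h_1)+f_3(h_2).
\tag{3}
$$

Van der Waals and polar forces give [15,16]

$$
f_j(z)=-\frac{A_j}{12\pi z^2}+S_j e^{-z/l_j}.
\tag{4}
$$

Here $A_1,A_2,A_3$ are the Hamaker constants $A_{21s},A_{12g},A_{g21s}$ of Ref. [5]. That work takes $S_1,S_2>0$ and $S_3=0$, which we call the *standard model*. A central role is played by the coupling

$$
K(x)=-\frac{\partial^2f}{\partial h_1\partial h_2}=f_2''(h_2-h_1),
\tag{5}
$$

evaluated along the state. Primes on $f_j$ denote derivatives with respect to its argument.

## III. Linear stability

### A. General stability of periodic states

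A small disturbance $\boldsymbol\eta$ obeys $\partial_t\boldsymbol\eta=\partial_x(\mathbf Q\,\partial_x\mathcal L\boldsymbol\eta)$. The operator $\mathcal L$ belongs to the second variation

$$
\mathcal E[\boldsymbol\eta]=\int\boldsymbol\eta\cdot\mathcal L\boldsymbol\eta\,dx
=\int\Big[\sigma_1\eta_1'^2+\sigma_2\eta_2'^2+\sum_{i,j}\frac{\partial^2f}{\partial h_i\partial h_j}\eta_i\eta_j\Big]dx .
\tag{6}
$$

On periodic functions of zero mean, $-\partial_x\mathbf Q\partial_x$ is positive definite. The growth rates are therefore real, and the number of positive ones equals the number of negative directions of $\mathcal E$ on this space. In particular, stability does not depend on the viscosities or on slip.

We call a state *stable in its cell* if $\mathcal E\ge0$ for zero-mean disturbances of period $L$. We call it *fully stable* if this holds for the period $NL$, for every $N$.

Full stability is equivalent to $\mathcal E\ge0$ for all compactly supported disturbances, whatever their mean (cf. Ref. [3]). In one direction, let $\boldsymbol\eta$ have compact support. For large integer $j$, the function $\boldsymbol\eta(x)-\boldsymbol\eta(x-jL)$ has zero mean, has energy $2\mathcal E[\boldsymbol\eta]$, and fits into a large periodic domain. In the other direction, cut off a periodic disturbance after $j$ of its periods. Its energy is $j$ times the energy per period plus a bounded term, so the energy per period is non-negative.

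The second argument does not require zero mean. A dependence on the transverse coordinate $y$ only adds the terms $\sigma_i(\partial_y\eta_i)^2$. A fully stable state is thus also stable against all transverse and oblique disturbances.

Differentiating Eq. (2) gives $\mathcal L\mathbf h'=0$. We use this to displace the two interfaces laterally by different amounts. Inserting $\eta_i=\alpha_i(x)h_i'$ into Eq. (6) and integrating by parts yields

$$
\mathcal E=\int\Big[\sigma_1h_1'^2\alpha_1'^2+\sigma_2h_2'^2\alpha_2'^2+K\,h_1'h_2'\,(\alpha_1-\alpha_2)^2\Big]dx .
\tag{7}
$$

The function $\alpha_i$ may jump at a zero of $h_i'$. There $\eta_i$ stays continuous and the boundary terms $\sigma_i\alpha_i^2h_i'h_i''$ vanish, so Eq. (7) holds with $\alpha_i'$ taken piecewise.

### B. Selection of the mode type

Let $(x_1,x_2)$ be a zigzag or varicose stretch. We define step functions $\alpha_1,\alpha_2$ that vanish to the left of $x_1$. At $x_1$ one of the slopes vanishes, and we raise the corresponding $\alpha_i$ to one. At $x_2$ we reset it to zero if the same slope vanishes there. Otherwise we raise the other function to one. Then $(\alpha_1-\alpha_2)^2$ equals one on the stretch and zero elsewhere, and Eq. (7) reduces to

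$$
I=\int_{x_1}^{x_2}f_2''(h_2-h_1)\,h_1'h_2'\,dx .
\tag{8}
$$

Now let the state be even about $x=0$, and hence about $L/2$. Make this construction on $[0,L/2]$ and extend the $\alpha_i$ evenly and periodically. The disturbance is continuous and odd, so it has zero mean, and its energy per period is $2I$. We obtain:

**I.** *If a mirror-symmetric state is stable in its cell, then $I\ge0$ on every stretch. No zigzag stretch lies entirely in the range $f_2''<0$, and no varicose stretch lies entirely in the range $f_2''>0$.*

The rule holds at any amplitude and for arbitrary $f_1$, $f_3$ and tensions. It applies to both nonlinear transitions of Ref. [5], since both lead to such states. If the upper layer is everywhere in the concave range of $f_2$, the state can only be varicose. It can acquire a zigzag stretch only after the upper layer has locally reached the convex range. If $f_2''>0$ for all thicknesses, as for SiO/PS/PDMS/air, no varicose stretch occurs at any period.

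### C. Mirror-symmetric states

Consider $N$ periods of a state that is even about $x=0$. Set $\boldsymbol\eta=\beta_j\mathbf h'$ on the $j$-th half period, with $2N$ constants $\beta_j$. By Eq. (7), $\mathcal E$ vanishes on this whole space. The single condition $\sum_j(-1)^j\beta_j=0$ gives both components zero mean.

Such a disturbance is a neutral mode only if $\mathcal L\boldsymbol\eta$ is constant. It is then analytic, so all $\beta_j$ are equal. Removing this translation leaves a space of dimension $2N-2$ on which $\mathcal E=0$ and which contains no neutral mode.

Suppose that there were fewer than $2N-2$ negative directions. Some nonzero element of this space would then be orthogonal to all negative eigenfunctions of $\mathcal E$ on zero-mean functions. Having zero energy, it would be a neutral mode, which is a contradiction. Hence:

**II.** *On $N$ periods, every mirror-symmetric state has at least $2N-2$ growing modes. In particular, it is unstable to period doubling.*

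The underlying reflection argument is known in other variational problems [17,18]. Result II covers all branches that bifurcate from the flat film at a simple cutoff wavenumber. After reflection it also covers all solutions with Neumann conditions. With $\partial_x\mathbf h$ in place of $\mathbf h'$, the same proof applies to square or hexagonal arrays that have a mirror line.

### D. Chiral states

A chiral state traces a closed loop $\mathbf r(x)=(\sqrt{\sigma_1}h_1,\sqrt{\sigma_2}h_2)$ with speed $w=|\mathbf r'|>0$. Let $g(\mathbf r)=f-c_1h_1-c_2h_2+\text{const}$. Equation (2) and its first integral read

$$
\mathbf r''=\nabla g,\qquad \tfrac12w^2=g,
\tag{9}
$$

where the second relation fixes the constant. Let $\mathbf t$ and $\boldsymbol\nu$ be the unit tangent and normal, with $\mathbf t'=\kappa\boldsymbol\nu$ and $\boldsymbol\nu'=-\kappa\mathbf t$.

We write a disturbance of $\mathbf r$ as $\alpha\mathbf r'+\rho\boldsymbol\nu$. In these variables $\mathcal L(\alpha\mathbf r')=-\alpha''\mathbf r'-2\alpha'\mathbf r''$, and $\mathbf r''\cdot\boldsymbol\nu=w\kappa$. The tangential, mixed and normal contributions to the integrand of $\mathcal E$ are therefore $w^2\alpha'^2$, $-4w\kappa\alpha'\rho$ and $\rho'^2+(\kappa^2+g_{\nu\nu})\rho^2$. Here $g_{\nu\nu}$ is the second derivative of $g$ along $\boldsymbol\nu$. Their sum gives

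$$
\mathcal E=\int\big[(w\alpha'-2\kappa\rho)^2+\rho'^2+U\rho^2\big]dx,\qquad U=g_{\nu\nu}-3\kappa^2 .
\tag{10}
$$

This is the classical reduction to normal displacements of an orbit [19,20].

Let $\Lambda$ be the lowest eigenvalue of $-\partial_x^2+U$ with period $L$. Its eigenfunction is positive, so $\Lambda$ is also the bottom of the spectrum on the whole line. If $\Lambda\ge0$, Eq. (10) gives full stability.

If $\Lambda<0$, there is a compactly supported $\rho$ with $\int(\rho'^2+U\rho^2)\,dx<0$. Replacing it by $\rho(x)-\rho(x-jL)$ with large $j$ preserves this inequality and makes $\int\kappa\rho/w\,dx$ vanish. Then $\alpha'=2\kappa\rho/w$ has a compactly supported solution, and $\mathcal E<0$. Together with II, this shows:

**III.** *A state is fully stable if and only if it is chiral and $\Lambda\ge0$.*

There is also a necessary condition that can be checked without solving Eq. (2). Consider a stretch of a fully stable state and the step functions of Section III B. They are equal to the right of $x_2$, where we let them decrease linearly to zero over a distance $\ell$. Equation (7) gives $\mathcal E=I+O(1/\ell)$, so $I\ge0$.

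Suppose that $I=0$. The Cauchy–Schwarz inequality for the non-negative form $\mathcal E$ then shows that the limiting disturbance, for $\ell\to\infty$, solves $\mathcal L\boldsymbol\eta=0$. This is impossible, because it vanishes for $x<x_1$ but not on the stretch. Thus $I>0$, and somewhere on every stretch $K$ has the sign of $h_1'h_2'$.

Neither height is constant, since otherwise an extremum of the other would be a zero of $\mathbf h'$. Each slope therefore changes sign at least twice per period, and the two never vanish together. Their product, and hence $K$, changes sign at least four times.

The gradient energy is also diagonal in the variables $(\sigma_1h_1+\sigma_2h_2)/\Sigma$ and $h_2-h_1$. In these variables the coupling (5) becomes $J/\Sigma$, with

$$
J(x)=\sigma_2f_1''(h_1)-\sigma_1f_3''(h_2).
\tag{11}
$$

Repeating the argument gives:

**IV.** *Along a fully stable state, both $K$ and $J$ change sign at least four times per period.*

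This sharpens, for periodic states, the familiar instability of patterns in cooperative systems [21], where the coupling has one sign. The number four is attained in Section IV B.

### E. Consequences for the standard model

The refractive indices allow four sign patterns of the Hamaker constants [5]. For $S_1,S_2>0$ and $S_3=0$, Result IV gives the following.

| Signs of $A_1,A_2,A_3$ | Example | Reason | Fully stable states |
|---|---|---|---|
| $+,-,+$ | SiO/PS/PDMS/air | $K>0$ | none |
| $-,-,-$ | | $K>0$ | none |
| $-,+,+$ | SiO/PMMA/PS/air | $J>0$ | none |
| $+,+,-$ | Si/PMMA/PS/air | | see below |

The first three rows hold for all thicknesses, periods and amplitudes, with no symmetry assumption.

In the last row, there is no fully stable state if $S_j\le(e/4)^4A_j/(2\pi l_j^2)$ for $j=1$ or $j=2$. In that case $f_j''\le0$, so $J$ or $K$ does not change sign. Otherwise $f_2''$ has two zeros. A fully stable state would have to be chiral, and its upper-layer thickness would have to cross these zeros at least four times per period. This excludes every state whose upper-layer thickness has one maximum per period and stays above the smaller zero.

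## IV. Nonlinear behaviour

### A. An energy barrier independent of the system size

Let $\mathbf r_*(x)$ be a chiral state with $\Lambda>0$ whose loop is a simple closed curve, traversed once per period. Near the loop we use coordinates $(\xi,\rho)$ defined by $\mathbf r=\mathbf r_*(\xi)+\rho\,\boldsymbol\nu(\xi)$. The line element is $(w-\kappa\rho)^2d\xi^2+d\rho^2$.

Let $\varphi>0$ be the eigenfunction belonging to $\Lambda$, and let $b=\varphi'/\varphi$, so that $b'+b^2=U-\Lambda$. Following the classical field construction of the calculus of variations, we introduce

$$
\Phi(\xi,\rho)=\int_0^\xi w^2\,d\tilde\xi+\tfrac12b(\xi)\rho^2 .
\tag{12}
$$

Expanding in $\rho$ and using Eq. (9) gives

$$
|\nabla\Phi|^2=w^2+2w\kappa\rho+(3\kappa^2+b'+b^2)\rho^2+O(\rho^3),
$$

$$
2g=w^2+2w\kappa\rho+g_{\nu\nu}\rho^2+O(\rho^3).
$$

Hence $2g-|\nabla\Phi|^2=\Lambda\rho^2+O(\rho^3)$. This is at least $\Lambda\rho^2/2$ in a sufficiently thin annulus $|\rho|\le\delta$.

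Consider a profile of period $NL$ that lies in this annulus, has the mean heights of $\mathbf r_*$, and winds around the loop $N$ times. Then $\xi(x+NL)=\xi(x)+NL$. We have the identity

$$
\tfrac12|\mathbf r'|^2+g=\tfrac12|\mathbf r'-\nabla\Phi|^2+\big(g-\tfrac12|\nabla\Phi|^2\big)+\frac{d\Phi}{dx}.
\tag{13}
$$

The last term integrates to $N\int_0^Lw^2dx$, which is the integral of the left side for the stationary state. Since the mean heights agree, the other two terms integrate to $F-F_*$, where $F_*$ is the energy of $N$ stationary periods.

The components of $\mathbf r'-\nabla\Phi$ are $(w-\kappa\rho)(\xi'-1+O(\rho))$ and $\rho'-b\rho$. Absorbing the terms of order $\rho$ into the positive term $\Lambda\rho^2/4$, we find

$$
F-F_*\ge C\int_0^{NL}\big[\rho^2+\rho'^2+(\xi'-1)^2\big]dx\ge C_1\max_x\rho^2 .
\tag{14}
$$

The second step is the one-dimensional Sobolev inequality. The positive constants $\delta$, $C$ and $C_1$ do not depend on $N$.

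Since $F$ does not increase, a solution with $F-F_*<C_1\delta^2$ cannot reach the boundary of the annulus. Its winding number is then conserved as well. Thus:

**V.** *Let a one-dimensional solution of Eq. (1) start from such a profile, with $\max|\rho|<\delta$ and $F-F_*<C_1\delta^2$. Then it keeps its $N$ cells throughout its evolution. The integral in Eq. (14) stays bounded by the initial value of $(F-F_*)/C$, and neither layer ruptures.*

### B. Exact helical states

We now show that states with $\Lambda>0$ exist. Take the three pair energies in Eq. (3) to be double wells,

$$
f_j(z)=\frac{\lambda}{4}(z-z_j)^4-\frac{a_j}{2}(z-z_j)^2,\qquad (z_1,z_2,z_3)=(d_1,\,d_2-d_1,\,d_2),
\tag{15}
$$

with

$$
a_1=a+\sigma_1k^2,\qquad a_2=a,\qquad a_3=a+\sigma_2k^2,\qquad \lambda,a,k>0 .
\tag{16}
$$

We assume that both layers are thick enough for the profiles below to satisfy $0<h_1<h_2$. With $R^2=4a/(3\lambda)$, consider

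$$
h_1=d_1+R\cos kx,\qquad h_2=d_2+R\cos(kx+\pi/3).
\tag{17}
$$

The upper layer then has thickness $d_2-d_1+R\cos(kx+2\pi/3)$. For $z=R\cos\theta$ one has $\lambda z^3-az=\tfrac13aR\cos3\theta$. The third harmonics therefore cancel in $f_1'-f_2'$ and in $f_3'+f_2'$. The remaining terms are $-\sigma_ik^2(h_i-d_i)$, so Eq. (17) solves Eq. (2) exactly, with $c_i=0$.

The curve $(x,h_1,h_2)$ is a helix, and we call this morphology *helical*. It is zigzag on two thirds of the period and varicose on the remaining third. One finds $K=4a\,h_1'h_2'/(kR)^2$, so $K$ changes sign exactly four times per period.

To study its stability we introduce a complex field $\zeta$ by

$$
h_1-d_1=\operatorname{Re}\zeta,\qquad h_2-d_2=\operatorname{Re}(e^{i\pi/3}\zeta).
$$

The squares of the three deviations in Eq. (15) add up to $\frac32|\zeta|^2$, and their fourth powers add up to $\frac98|\zeta|^4$. Up to a constant,

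$$
F=\int\Big[\tfrac12M(\zeta')-\tfrac12k^2M(\zeta)+\frac{9\lambda}{32}\big(|\zeta|^2-R^2\big)^2\Big]dx .
\tag{18}
$$

The quadratic form $M(\zeta)=\sigma_1(\operatorname{Re}\zeta)^2+\sigma_2(\operatorname{Re}e^{i\pi/3}\zeta)^2$ has the eigenvalues

$$
m_\pm=\tfrac12\Big(\Sigma\pm\sqrt{\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2}\Big)>0 .
\tag{19}
$$

These never coincide, so $F$ is not invariant under rotations of $\zeta$. The state (17) is $\zeta=Re^{ikx}$.

For zero-mean fields of period $L=2\pi/k$, Wirtinger's inequality shows that the expression (18) is non-negative. It vanishes only if $\zeta$ consists of first harmonics and $|\zeta|=R$. Up to translation, this means $\zeta=Re^{\pm ikx}$.

Next consider a compactly supported disturbance $\chi=(u_1+iu_2)e^{ikx}$ with real $u_1,u_2$. Equation (18) gives

$$
\mathcal E=\int\big[M(\chi')-k^2M(\chi)+3a\,u_1^2\big]dx .
$$

For real functions $X,Y$ one has

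$$
X'^2-k^2X^2=(X'+kY)^2+k(XY'-YX')-k^2(X^2+Y^2)-k(XY)'.
$$

We apply this to $X+iY=\chi$ and to $X+iY=e^{i\pi/3}\chi$, and add the results with weights $\sigma_1$ and $\sigma_2$. After an integration by parts,

$$
\begin{aligned}
\mathcal E&=\int\Big[M\big((u_1'+iu_2')e^{ikx}\big)+2\Sigma k\,u_1u_2'+3a\,u_1^2\Big]dx\\
&\ge\int\Big[m_-u_1'^2+\Big(3a-\frac{\Sigma^2k^2}{m_-}\Big)u_1^2\Big]dx .
\end{aligned}
\tag{20}
$$

The inequality uses $M(\cdot)\ge m_-|\cdot|^2$ and completes the square in $u_2'$.

The component $u_2$ is tangent to the loop, so the normal displacement satisfies $|\rho|\le\text{const}\,|u_1|$. Suppose that $3am_->\Sigma^2k^2$. Equation (20) then gives $\mathcal E\ge C\int\rho^2dx$ with $C>0$. For any compactly supported $\rho$ we can remove the first square in Eq. (10), by the construction used for III. It follows that $\Lambda\ge C$. We have shown:

**VI.** *For all $\sigma_1,\sigma_2>0$, the helical state (17) and its mirror image are, up to translation, the only absolute minima of $F$ at period $2\pi/k$ and mean heights $d_1,d_2$. If*

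$$
k^2<\frac{3a\,m_-}{(\sigma_1+\sigma_2)^2},
\tag{21}
$$

*then $\Lambda>0$. The state is then fully stable and has the barrier V.*

For $\sigma_1=\sigma_2=1$, condition (21) reads $k^2<3a/8$.

### C. Transition via symmetry breaking

The same film also has an exact varicose branch. Let $e_\pm$ be the unit eigenvectors of $M$. Since

$$
|\zeta|^2=\tfrac43\big[(h_1-d_1)^2-(h_1-d_1)(h_2-d_2)+(h_2-d_2)^2\big],
$$

the direction $e_-$ that minimizes $M/|\zeta|^2$ deflects the two interfaces in opposite senses. The ansatz $\zeta=X(x)e_-$ solves the stationary equations if

$$
m_-(X''+k^2X)=\tfrac98\lambda\,(X^2-R^2)X .
\tag{22}
$$

The oscillations of this Duffing equation have zero mean. They take all periods above $2\pi/k_c$, where $k_c^2=k^2+3a/(2m_-)$. The branch bifurcates supercritically at the first instability of the flat film, so near onset it is stable in its cell.

Now follow it to the period $2\pi/k$, with a maximum of $X$ at $x=0$, and let $\langle\cdot\rangle$ denote the average over a period. Multiplying Eq. (22) by $X$ and using Wirtinger's inequality gives $\langle X^4\rangle\le R^2\langle X^2\rangle$. Therefore $\langle X^2\rangle<R^2$.

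On the first quarter period $X^2$ decreases while $\sin^2kx$ increases. Chebyshev's integral inequality then gives, for the disturbance $e_+\sin kx$,

$$
\mathcal E=\tfrac98\lambda\int_0^L(X^2-R^2)\sin^2kx\,dx\le\tfrac{9}{16}\lambda L\big(\langle X^2\rangle-R^2\big)<0 .
\tag{23}
$$

This disturbance is odd and breaks the mirror symmetry. As its period grows, the varicose state thus becomes unstable within its own cell, and at period $2\pi/k$ the absolute minimum is helical. Symmetry breaking is a further mechanism of morphology change, in addition to the two nonlinear ones of Ref. [5].

### D. Van der Waals and polar interactions

The relations (15) and (16) are not essential. The Appendix shows that a state with $\Lambda>0$ persists, with $\Lambda>0$, under small changes of the tensions, the mean heights and the period. It also persists under changes of $f$ that are small together with two derivatives.

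We apply this to Eq. (4), with long-range repulsion and short-range attraction for all three pairs. Fix $l_1,l_2,\lambda,a>0$ and a $k$ that obeys Eq. (21). With the $a_j$ of Eq. (16), choose

$$
\begin{gathered}
l_3=l_1+l_2,\qquad d_1=4l_1,\qquad d_2=4l_3,\\
\frac{A_j}{12\pi}=-1024\,\lambda\,l_j^6,\qquad S_j=-e^4l_j^2\big(24\lambda l_j^2+\epsilon^2a_j\big).
\end{gathered}
\tag{24}
$$

In the flat film the argument of $f_j$ is $4l_j$. At that point,

$$
f_j''=-\epsilon^2a_j,\qquad f_j'''=\epsilon^2a_j/l_j,\qquad f_j''''=6\lambda-\epsilon^2a_j/l_j^2 .
$$

Consequently

$$
\epsilon^{-4}\big[f_j(4l_j+\epsilon z)-f_j(4l_j)-\epsilon z f_j'(4l_j)\big]=\frac\lambda4z^4-\frac{a_j}2z^2+O(\epsilon).
\tag{25}
$$

The error estimate holds together with two derivatives on bounded intervals of $z$. The subtracted affine terms only shift the pressures $c_i$.

With $h_i=d_i+\epsilon\hat h_i$ and $x=\hat x/\epsilon$, the gradient terms also scale as $\epsilon^4$. The rescaled energy is therefore a small perturbation of the one in Section IV B. Applying the Appendix at sufficiently small $\epsilon$, and again around the resulting state, gives our main result:

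**VII.** *For any interfacial tensions, viscosities and slip length, there is a non-empty open set of coefficients $A_j,S_j,l_j$ in Eq. (4), mean heights $d_1,d_2$ and periods $L$ for which Eq. (1) has a helical state with $\Lambda>0$. This state is linearly stable against all coarsening, transverse and oblique disturbances. In one dimension it is nonlinearly stable, with a barrier against the loss of a cell that does not depend on the number of cells.*

The slopes of these states are of order $\epsilon^2$, so they are consistent with the long-wave approximation. All three Hamaker constants are negative, which corresponds to refractive indices that decrease from the substrate to the gas.

## V. Conclusion

We have given a finite-amplitude theory of the morphologies found numerically in Ref. [5]. For mirror-symmetric states that are stable in their cell, the curvature of the upper-layer energy controls the mode type. None of these states can end the coarsening process. A fully stable state must be chiral and must alternate between zigzag and varicose stretches. One scalar eigenvalue decides whether a given chiral state is stable.

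Such states exist. Local interactions between three interfaces suffice to arrest coarsening in a passive film, which is impossible for a single layer. The stable periods fill at least an interval, so the final wavelength can depend on the history of the film.

Three questions remain open:

- Our stable states use attractive short-range forces for all three pairs, near the critical points of the pair energies. For the standard model we have excluded stable states in three material classes. In the fourth, chiral cells with at least four sign changes of both $K$ and $J$ remain undecided.
- We have not shown that a flat film with random noise reaches a helical state. Result V concerns initial profiles near one.
- On two-dimensional substrates we have established only linear stability.

## Appendix: Persistence of stable states

Let $\mathbf h_*$ be a chiral state with a simple loop and $\Lambda>0$. By Eq. (10), $\mathcal E$ is non-negative on $L$-periodic functions and vanishes only on multiples of $\mathbf h_*'$.

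Rescale $x$ so that the period is one and $L$ becomes a parameter. Let $\Pi$ be the $L^2$ projection onto functions that have zero mean and are orthogonal to $\mathbf h_*'$. Write $\mathbf h=\mathbf d+\mathbf u$, with $\mathbf u$ periodic, of class $C^2$, and $\Pi\mathbf u=\mathbf u$. Consider the equation

$$
\Pi\,\frac{\delta F}{\delta\mathbf h}=0 .
\tag{A1}
$$

It is solved by $\mathbf h_*$, and its derivative with respect to $\mathbf u$ there is $\Pi\mathcal L\Pi$. As a map from $C^2$ to $C^0$ functions in the range of $\Pi$, this operator is Fredholm of index zero. It is injective by the positivity of $\mathcal E$, and hence invertible.

The left side of Eq. (A1) and its derivative depend continuously on $\sigma_i$, $\mathbf d$ and $L$. They also depend continuously on $f$ in the $C^2$ norm near the loop. The implicit function theorem therefore gives a solution close to $\mathbf h_*$ in $C^2$ for all nearby data.

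This solution satisfies $\delta F/\delta\mathbf h=\mathbf c+\omega\mathbf h_*'$ with constants $\mathbf c$ and $\omega$. Translation invariance gives $\int\mathbf h'\cdot\delta F/\delta\mathbf h\,dx=0$, so $\omega\int\mathbf h'\cdot\mathbf h_*'\,dx=0$. The last integral is positive, so $\omega=0$ and $\mathbf h$ solves Eq. (2).

By closeness in $C^2$, the loop remains simple and its speed remains positive. The function $U$ in Eq. (10) changes uniformly little, so $\Lambda$ remains positive. Results III and V therefore apply to the new state.

## References

1. A. Oron, S. H. Davis and S. G. Bankoff, Rev. Mod. Phys. **69**, 931 (1997).
2. R. S. Laugesen and M. C. Pugh, Arch. Ration. Mech. Anal. **154**, 3 (2000).
3. A. Pogan, A. Scheel and K. Zumbrun, *Quasi-gradient systems, modulational dichotomies, and stability of spatially periodic patterns*, arXiv:1205.7082.
4. A. Pototsky, M. Bestehorn, D. Merkt and U. Thiele, Phys. Rev. E **70**, 025201(R) (2004).
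5. A. Pototsky, M. Bestehorn, D. Merkt and U. Thiele, J. Chem. Phys. **122**, 224711 (2005); arXiv:nlin/0412039.
6. D. Bandyopadhyay, R. Gulabani and A. Sharma, Ind. Eng. Chem. Res. **44**, 1259 (2005).
7. L. S. Fisher and A. A. Golovin, J. Colloid Interface Sci. **291**, 515 (2005).
8. A. Pototsky, M. Bestehorn, D. Merkt and U. Thiele, Europhys. Lett. **74**, 665 (2006).
9. S. Jachalski, R. Huth, G. Kitavtsev, D. Peschka and B. Wagner, *Stationary solutions of liquid two-layer thin film models*, arXiv:1210.5842.
10. G. Kitavtsev, *Composite solutions to a liquid bilayer model*, arXiv:2407.12477.
11. J. Diekmann and U. Thiele, Phys. Rev. Fluids **10**, 024002 (2025).
12. T. Frohoff-Hülsmann, J. Wrembel and U. Thiele, Phys. Rev. E **103**, 042602 (2021).
13. F. Raßhofer and E. Frey, *Non-equilibrium phase coexistence in conserved chemically active mixtures*, arXiv:2603.17690.
14. W. Eckhaus, *Studies in Non-Linear Stability Theory* (Springer, 1965).
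15. A. Sharma, Langmuir **9**, 861 (1993).
16. U. Thiele, M. G. Velarde and K. Neuffer, Phys. Rev. Lett. **87**, 016104 (2001).
17. O. Lopes, J. Differential Equations **124**, 378 (1996).
18. L. Asselle, X. Hu, A. Portaluri and L. Wu, *Non-minimality and instability of brake orbits for natural Lagrangians on Riemannian manifolds*, arXiv:2307.06105.
19. G. D. Birkhoff, Trans. Amer. Math. Soc. **18**, 199 (1917).
20. A. Alonso Izquierdo, M. A. González León, J. Mateos Guilarte and M. de la Torre Mayado, *Jacobi metric and Morse theory of dynamical systems*, arXiv:math-ph/0212017.
21. K. Kishimoto and H. F. Weinberger, J. Differential Equations **58**, 15 (1985).
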